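\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\One}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Chung--Fuchs Criterion for\\ Markov Processes with Stationary Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
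We prove a necessary and sufficient condition for the recurrence of non-reversible jump processes on $\Z^d$ and $\R^d$ whose jump kernel is even in the jump and stationary ergodic in the position. The kernel is comparable to a fixed L\'evy measure, and its density with respect to this measure is an absolutely convergent sum of products. Such a process is almost surely Harris recurrent if the reciprocal of its mean symbol is not integrable at the origin, and otherwise it tends to infinity. No moment, scaling or mixing condition is imposed.

The same test is shown to hold for one-dimensional stable-like processes with a stationary ergodic index $\alpha(\cdot)$: they are recurrent if and only if $\inf\alpha\geq 1$.

Examples show that neither the stationarity nor the condition on the density can be omitted.
\end{abstract}

\section{Introduction}

By the theorem of Chung and Fuchs \cite{CF}, a symmetric L\'evy process with exponent $\psi$ is recurrent if and only if $1/\psi$ is not integrable at the origin. For a Markov process whose jumps depend on the position, the exponent becomes a symbol $q(x,\xi)$, and one would like to read off the recurrence from $q$ in the same way. The difficulty is that the process is in general not reversible, even if $q$ is real, and that it has no explicit invariant measure.

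Exact answers are known for special symbols. For the stable-like symbol $|\xi|^{\alpha(x)}$ on $\R$, Franke \cite{Fr} treated periodic indices which attain their minimum on a set of positive measure. B\"ottcher \cite{Bo} used overshoots to treat indices which are constant near $+\infty$ and near $-\infty$, and Sandri\'c \cite{Sa13} gave sufficient conditions by Lyapunov functions. For general symbols Sandri\'c \cite{Sa16} proved a recurrence test which requires the a priori information that $\operatorname{Re}\E_0e^{i\xi\cdot X_t}\geq0$ for all $t$ and $\xi$. A transience test in terms of $\inf_x\operatorname{Re}q(x,\xi)$ is stated in \cite[Thm.~1.2]{SW}. We do not use it, and Remark \ref{rem-sharp} shows that it needs a further hypothesis. The size of the symbol alone does not determine the long time behavior.

The natural further hypothesis is stationarity in $x$, which covers periodic, almost periodic and random coefficients. For nearest neighbor jumps this is the balanced random walk in random environment. Under uniform ellipticity it is recurrent for $d\leq2$ and transient for $d\geq3$. This is due to Kesten and Lawler, see \cite{Ze}, and Guo and Zeitouni \cite{GZ} relaxed the ellipticity. The proofs rely on diffusive scaling and, as in \cite{PV,La}, on the Aleksandrov--Bakelman--Pucci estimate. For longer jumps there are invariance principles \cite{DGR,CCKW}. But a general jump distribution has no scaling limit, and in critical cases a scaling limit does not decide the recurrence.

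Our main result, Theorem \ref{main}, states that under the assumptions of Section \ref{sec-def}
\begin{equation}\label{CF}
\text{the process is almost surely recurrent}\quad\Longleftrightarrow\quad\int_{|\xi|<1}\frac{d\xi}{\bE\,q(0,\xi)}=\infty,
\end{equation}
where $\bE$ is the average over the environment. The large jumps of the reference L\'evy measure are arbitrary apart from their symmetry. To our knowledge \eqref{CF} is new even for a walk on $\Z$ which mixes two symmetric step distributions with weights that are i.i.d.\ over the sites.

In Section \ref{sec-heat} we derive an $L^p$ bound for the resolvent which replaces the Aleksandrov--Bakelman--Pucci estimate. Section \ref{sec-main} contains the proof of \eqref{CF}, which uses neither a Harnack inequality nor a scaling limit. In Section \ref{sec-stable} we prove \eqref{CF} for stable-like processes by a different argument. There we also construct a transient process whose symbol is stationary and comparable to $|\xi|$.

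\section{Recurrence and Transience}\label{sec-def}

The state space $\G$ is $\Z^d$ or $\R^d$. We write $dx$ and $|B|$ for the counting measure or the Lebesgue measure, respectively, and set
$$\Delta_yf(x):=f(x+y)+f(x-y)-2f(x).$$
On $\Z^d$ all differentiability conditions are void. Sets and functions are tacitly measurable.

\begin{Def}\label{def-rec}
A Markov process $(X_t)_{t\geq0}$ on $\G$ is called
\begin{itemize}
\item \textbf{transient} if $\Prob_x(\lim_{t\to\infty}|X_t|=\infty)=1$ for all $x$,
\item \textbf{recurrent} if $\Prob_x(\liminf_{t\to\infty}|X_t-b|=0)=1$ for all $x$ and $b$,
\item \textbf{Harris recurrent} if $\Prob_x(\int_0^\infty\One_B(X_t)\,dt=\infty)=1$ for all $x$ and all $B$ with $|B|>0$.
\end{itemize}
\end{Def}

Harris recurrence implies recurrence. For a recurrent process every point is locally recurrent in the sense of \cite{Bo}.

Fix a symmetric L\'evy measure $\nu$ on $\G$ with exponent $\psi(\xi)=\int(1-\cos\xi\cdot y)\,\nu(dy)$. An \emph{environment} is a point $\omega$ of a standard probability space $(\Omega,\bP)$ on which $\G$ acts by a jointly measurable, measure preserving and ergodic group of shifts $\tau_x$. For a function $F$ on $\Omega$ we put $F^\omega(x):=F(\tau_x\omega)$. We study the operators
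\begin{equation}\label{generator}
L^\omega f(x)=\frac12\int\Delta_yf(x)\,\kappa(\tau_x\omega,y)\,\nu(dy),
\end{equation}
whose symbols are $q(x,\xi)=\int(1-\cos\xi\cdot y)\kappa(\tau_x\omega,y)\,\nu(dy)$. Until the end of Section \ref{sec-main} we assume the following.

\begin{enumerate}[({A}1)]
\item If $\G=\Z^d$, the support of $\nu$ generates $\Z^d$. If $\G=\R^d$, there is $\delta>0$ such that $\psi(\xi)\geq|\xi|^\delta$ for all large $|\xi|$.
\item There are functions $a_n:\Omega\to[-1,1]$ and even functions $g_n:\G\to\R$ such that
$$\kappa(\omega,y)=\sum_{n=1}^\infty a_n(\omega)g_n(y)\geq1\qquad\text{and}\qquad K:=\sum_{n=1}^\infty K_n<\infty,\quad\text{where }K_n:=\sup|g_n|.$$
\item For each $\omega$ we are given a conservative c\`adl\`ag strong Markov process $(X_t,\Prob^\omega_x)$ which solves the martingale problem for $(L^\omega,C_b^2)$. The law $\Prob_0^\omega$ is measurable in $\omega$, and $\Prob_x^\omega$ is the law of $x+X$ under $\Prob_0^{\tau_x\omega}$.
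\end{enumerate}

\begin{Rem}
\begin{enumerate}[i)]
\item On $\R^d$ condition (A1) only concerns the small jumps.
\item Condition (A2) implies $\psi(\xi)\leq q(x,\xi)\leq K\psi(\xi)$. The value $1$ of the lower bound is a normalization of $\nu$. The series representation holds for every bounded $\kappa$, even in $y$, for which $\kappa(\omega,\cdot)$ ranges over finitely many functions. It also holds for $\kappa(\omega,y)=\Phi(\sigma(\omega),y)$, where $\sigma:\Omega\to\R^k$ is bounded and $\Phi$ is even in $y$ and bounded together with its $\sigma$-derivatives up to order $k+1$. To see this, cut off in $\sigma$ and expand into a Fourier series.
\item On $\Z^d$ the jump rates are bounded and (A3) always holds. On $\R^d$ it holds whenever the martingale problems are well posed. This is the case, for example, if $\nu(dy)=|y|^{-d-\alpha}dy$ and $x\mapsto\kappa(\tau_x\omega,y)$ is H\"older continuous uniformly in $y$, see \cite{BT,CZ}.
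\end{enumerate}
\end{Rem}

Fourier integrals are taken over $\R^d$ or $[-\pi,\pi]^d$, respectively. The zeros of $\psi$ form a group, so (A1) shows that $\psi$ vanishes there only at $0$. Equivalently, the support of $\nu$ generates a dense subgroup of $\G$. Let $A$, $(P_t)_{t\geq0}$ and $p_t$ be the generator, the semigroup and the transition density of the L\'evy process with exponent $\psi$. Then
$$p_t(x)\leq p_t(0)=(2\pi)^{-d}\int e^{-t\psi(\xi)}\,d\xi.$$
By (A1) we can fix $N\geq2$ such that $t^Np_t(0)\to0$ as $t\to0$. The function $p_t(0)$ may decrease very irregularly. We therefore introduce a majorant and a set of regular times,
$$\Theta(T):=\sup_{0<t\leq T}(t/T)^Np_t(0),\qquad\cT:=\{T\geq1\ |\ \Theta(T)=p_T(0)\}.$$
Note that $T^N\Theta(T)$ is nondecreasing.

\begin{Lem}\label{lem-theta}
The following conditions are equivalent:
$$\text{\upshape i)}\ \int_{|\xi|<1}\frac{d\xi}{\psi(\xi)}<\infty,\qquad\text{\upshape ii)}\ \int_{\cT}\Theta(T)\,dT<\infty,\qquad\text{\upshape iii)}\ \sum_{k\geq0}2^k\Theta(2^k)<\infty.$$
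\end{Lem}
\begin{proof}
Condition i) means that $\int_1^\infty p_t(0)\,dt=(2\pi)^{-d}\int e^{-\psi}\psi^{-1}d\xi$ is finite. Since $p_t(0)$ decreases, iii) implies i), and i) implies ii).

The function $M(T)=T^N\Theta(T)$ is locally Lipschitz on $[1,\infty)$ and locally constant off $\cT$. Almost everywhere on $\cT$ we have $M'(t)=(t^Np_t(0))'\leq Nt^{N-1}p_t(0)$. Thus
$$\int_1^\infty\Theta(T)\,dT=\frac1{N-1}\Big(M(1)+\int_1^\infty M'(t)t^{1-N}dt\Big)\leq M(1)+2\int_\cT\Theta(t)\,dt.$$
Since $\Theta\geq2^{-N}\Theta(2^k)$ on $[2^k,2^{k+1}]$, ii) implies iii).
\end{proof}

\section{Heat flow and Markov processes}\label{sec-heat}

In this section $\omega$ is fixed and omitted from the notation. Thus $L=\sum_na_n(x)A_n$ with
$$A_nf:=\frac12\int\Delta_yf\,g_n(y)\,\nu(dy).$$
The normalized resolvent is
$$R_Tf(x):=\frac1T\int_0^\infty e^{-t/T}\,\E_xf(X_t)\,dt,\qquad T>0.$$
By the martingale problem, for a probability measure $\mu$ the measure $\gamma=\mu R_T$ satisfies
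\begin{equation}\label{adjoint}
\int(f-TLf)\,d\gamma=\int f\,d\mu\qquad\text{for all }f\in C_b^2.
\end{equation}
For the rest of the paper we fix
$$\eps:=\min\Big\{\frac1{16K^2},\frac1{2N}\Big\},\qquad p:=1+\eps,\qquad p':=\frac p\eps.$$

\begin{Thm}\label{krylov}
Let $\mu$ and $\gamma$ be probability measures which satisfy \eqref{adjoint}. Then
\begin{equation}\label{krylov-eq}
\|\gamma\|_p^p\leq\frac4T\int_0^T\|P_t\mu\|_p^p\,dt.
\end{equation}
In particular $\gamma$ has a density if the right hand side is finite.
\end{Thm}

\begin{Rem}
For diffusions, bounds of this kind go back to Aleksandrov and Krylov. Guillen and Schwab \cite{GS} proved a related estimate for a special class of stable kernels. Jiang and Xu \cite{JX} showed that evenness and uniform ellipticity of the kernel are not sufficient for it. The idea of obtaining higher integrability from the commutation of a heat flow with a linear constraint appears, for first order differential constraints, in Gennaioli and Rindler \cite{GR}.
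\end{Rem}

\begin{proof}[Proof of Theorem \ref{krylov}]
For $r>0$ let $\zeta$ be the probability density on $\G$ proportional to $\exp(-\sqrt{1+|x/r|^2})$. For $t\geq0$ set
$$u:=P_t(\gamma*\zeta),\qquad v_n:=P_t((a_n\gamma)*\zeta),\qquad b_n:=v_n/u,\qquad\mu_t:=P_t(\mu*\zeta).$$
Then $u>0$ and $|b_n|\leq1$. The inequality $\kappa\geq1$ and equation \eqref{adjoint}, applied to the translates of $P_t\zeta$, yield
\begin{equation}\label{flow}
\sum_ng_n(y)b_n(x)\geq1\ \text{ for all }x,y\qquad\text{and}\qquad u-T\sum_nA_nv_n=\mu_t.
\end{equation}

Write $\nabla f(x,y):=f(x+y)-f(x)$ and $\langle\Phi\rangle:=\frac p2\iint\Phi(x,y)\,\nu(dy)\,dx$. For $v\in W^{2,p}$ and $w\in W^{1,p'}$ we have
\begin{equation}\label{parts}
-p\int w\,Av\,dx=\langle\nabla v\,\nabla w\rangle,\qquad-p\int w\,A_nv\,dx=\langle g_n\nabla v\,\nabla w\rangle,
\end{equation}
with absolutely convergent integrals. The first and second derivatives of $\zeta$ are bounded by $C\zeta$. Hence those of $u$ and $v_n$ are bounded by $Cu\in L^1\cap L^\infty$. This justifies the applications of \eqref{parts} below and the differentiation in $t$ in the space $L^p$. Put
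$$\underline u(x,y):=\min\{u(x),u(x+y)\},\qquad D:=\nabla u\,\nabla(u^\eps)\geq0,\qquad B_n:=\underline u^p(\nabla b_n)^2,\qquad H(t):=\|u\|_p^p.$$
Then $-H'(t)=\langle D\rangle$.

\emph{Step 1: the total oscillation of $b_n$ along the flow is bounded.}
Let $z:=u+iv_n$, and let $r_1e^{i\vartheta_1}$ and $r_2e^{i\vartheta_2}$ be its values at $x$ and $x+y$, where $|\vartheta_j|\leq\pi/4$. Then
$$\operatorname{Re}\big[\nabla z\,\nabla(|z|^{p-2}\bar z)\big]=(r_1-r_2)(r_1^\eps-r_2^\eps)+(r_1r_2^\eps+r_2r_1^\eps)(1-\cos(\vartheta_1-\vartheta_2)).$$
We have $r_j\geq\underline u$ and
$$(\nabla b_n)^2=(\tan\vartheta_1-\tan\vartheta_2)^2\leq4\sin^2(\vartheta_1-\vartheta_2)\leq8(1-\cos(\vartheta_1-\vartheta_2)).$$
Therefore $-\frac d{dt}\|z\|_p^p\geq\frac14\langle B_n\rangle$. Since $|z|^p\leq2u^p$, we obtain
\begin{equation}\label{oscillation}
\int_0^\infty\langle B_n\rangle\,dt\leq8H(0).
\end{equation}

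\emph{Step 2: this oscillation controls the decay of $H$.}
Multiply the equation in \eqref{flow} by $pu^\eps$ and integrate. By convexity $p(\mu_t-u)u^\eps\leq\mu_t^p-u^p$, and so
\begin{equation}\label{tested}
\Big\langle\sum_ng_n\nabla v_n\,\nabla(u^\eps)\Big\rangle\leq\frac1T\big(\|\mu_t\|_p^p-H(t)\big).
\end{equation}
Let $x^*\in\{x,x+y\}$ be a point at which $u$ takes the larger value. Then $\nabla v_n=b_n(x^*)\nabla u+\underline u\nabla b_n$. The mean value theorem gives $|\nabla(u^\eps)|\leq\eps\underline u^{\eps-1}|\nabla u|$, hence $(\underline u\nabla(u^\eps))^2\leq\eps\underline u^pD$. The inequality in \eqref{flow} and the Cauchy--Schwarz inequality now yield
$$\sum_ng_n\nabla v_n\,\nabla(u^\eps)\geq D-\sum_nK_n\sqrt{\eps DB_n}\geq\frac D2-\frac{\eps K}2\sum_nK_nB_n.$$
Insert this into \eqref{tested} and integrate over $[0,T]$. By \eqref{oscillation} and $H(t)\geq H(T)$ we get
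$$H(0)-H(T)\leq8\eps K^2H(0)+\frac2T\int_0^T\|P_t\mu\|_p^p\,dt-2H(T).$$
Since $8\eps K^2\leq\frac12$, the right hand side of \eqref{krylov-eq} bounds $H(0)=\|\gamma*\zeta\|_p^p$. Finally let $r\to0$.
\end{proof}

\begin{Pro}\label{resolvent}
For all $T>0$ and $x\in\G$ the following holds.
\begin{enumerate}[\upshape i)]
\item $R_T(x,\cdot)$ has a density $r_T(x,\cdot)$ with $\|r_T(x,\cdot)\|_p^p\leq8\Theta(T)^{p-1}$. In particular
\begin{equation}\label{pointwise}
|R_Tf(x)|\leq8\,\Theta(T)^{1/p'}\|f\|_{p'}.
\end{equation}
\item $\|R_Tf\|_{p'}\leq4\|f\|_{p'}$.
\item For fixed $T$ the densities $r_T(x,x+\cdot)$ are tight, uniformly in $x$ and $\omega$.
\item $r_T(x,\cdot)>0$ almost everywhere.
\item If $\Prob_x(|X_t|\to\infty)=0$ for all $x$, then the process is Harris recurrent.
\end{enumerate}
\end{Pro}
\begin{proof}
\begin{enumerate}[i)]
\item Take $\mu=\delta_x$ in \eqref{krylov-eq}. We have $\|p_t\|_p^p\leq p_t(0)^\eps\leq(T/t)^{1/2}\Theta(T)^\eps$ for $t\leq T$.
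\item By \eqref{krylov-eq}, $\|\mu R_T\|_p\leq4\|\mu\|_p$ for all probability densities $\mu$. Now use duality.
\item By \eqref{adjoint} their characteristic functions differ from $1$ by at most $TK\psi(\xi)$.
\item The null sets of $R_T(x,\cdot)$ do not depend on $T$. Let $Z:=\{r_1(x,\cdot)=0\}$ and $v:=R_1\One_Z$. Under $\Prob_x$ the process spends no time in $Z$. By the strong Markov property $v(X_t)=0$ at all jump times. The compensator of the jump measure is $\kappa(\tau_{X_{t-}}\omega,y)\nu(dy)dt$, see \cite[Thm.~II.2.42]{JS}, and thus
$$\iint r_1(x,z)\,v(z+y)\,\nu(dy)\,dz=0.$$

Next we show that $v>0$ a.e.\ on $Z$. For $f\in C_c^2$ we have $Lf\in L^{p'}$ and $R_Tf-f=TR_TLf$. By ii) and density, $R_Tf\to f$ in $L^{p'}$ as $T\to0$ for every $f\in L^{p'}$. If $f$ is the indicator of a bounded subset of $Z$, then $R_Tf$ vanishes on $\{v=0\}$. Hence $f$ vanishes a.e.\ on this set, as claimed.

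Consequently $Z^c+y\subset Z^c$ up to a null set, for $\nu$-a.e.\ $y$. By the symmetry of $\nu$ equality holds. The $y$ for which equality holds form a closed subgroup, which must be $\G$. Hence $\One_Z$ is a.e.\ constant, and so $|Z|=0$.
\item Let $|B|>0$ and let $C$ be compact. By iv) the function $w:=R_1\One_B$ is strictly positive. By iii) and \eqref{pointwise} there is $c>0$ with $R_1(x,\{w\geq c\})\geq\frac12$ for $x\in C$. Thus $\E_x\int_0^\infty te^{-t}\One_B(X_t)\,dt=R_1w(x)\geq c/2$ on $C$. So there are $t_1,c_1>0$ such that
$$\Prob_x\Big(\int_0^{t_1}\One_B(X_t)\,dt\geq c_1\Big)\geq c_1\qquad\text{for all }x\in C.$$
By the strong Markov property and the conditional Borel--Cantelli lemma, almost every path which visits $C$ at arbitrarily large times spends infinite time in $B$. Let $C$ increase to $\G$.\qedhere
\end{enumerate}
\end{proof}

\section{Recurrence and Transience in Stationary Environments}\label{sec-main}

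Since $\psi\leq\bE\,q(0,\cdot)\leq K\psi$, the following theorem contains \eqref{CF}.

\begin{Thm}\label{main}
Assume {\upshape(A1)--(A3)}.
\begin{enumerate}[\upshape i)]
\item If $\int_{|\xi|<1}\psi(\xi)^{-1}d\xi<\infty$, then the process is transient for $\bP$-almost every $\omega$.
\item If $\int_{|\xi|<1}\psi(\xi)^{-1}d\xi=\infty$, then the process is Harris recurrent for $\bP$-almost every $\omega$.
\end{enumerate}
\end{Thm}

\begin{Cor}
Let $\mu_1,\dots,\mu_k$ be symmetric probability measures on $\Z^d$ whose supports together generate $\Z^d$. Let $(w_1(x),\dots,w_k(x))_{x\in\Z^d}$ be a stationary ergodic field of probability vectors with $w_j\geq c>0$. Consider the Markov chain whose step from $x$ has the law $\sum_jw_j(x)\mu_j$. It is almost surely recurrent if the random walk with step distribution $\frac1k\sum_j\mu_j$ is recurrent, and almost surely transient otherwise.
\end{Cor}
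\begin{proof}
Run the chain at the times of a Poisson process. Apply Theorem \ref{main} with $\nu=c\sum_j\mu_j$ on $\Z^d\setminus\{0\}$, $a_j=w_j(0)$ and $g_j=d\mu_j/d\nu$, and use the Chung--Fuchs theorem for the random walk.
\end{proof}

In the same way the theorem applies on $\R^d$ to symbols $\sum_{j\leq k}w_j(x)\psi_j(\xi)$, where the exponents $\psi_j$ need not be comparable with each other. For periodic coefficients there is no exceptional environment, since the exceptional set is shift invariant. The theorem also separates critical cases. For $\nu(\{y\})=|y|^{-2}\log^\beta(2+|y|)$ on $\Z$ it gives recurrence exactly for $\beta\leq1$. For $\nu(\{y\})=|y|^{-4}\log^\beta(2+|y|)$ on $\Z^2$ it gives recurrence exactly for $\beta\leq0$.

\begin{Rem}\label{rem-sharp}
Theorem \ref{counter} below shows that (A2) cannot be replaced by $1\leq\kappa\leq K$. Here we show that stationarity cannot be omitted. We need the fact that
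\begin{equation}\label{I}
I(\alpha):=\int_0^\infty\frac{\log|1-t^2|}{t^{1+\alpha}}\,dt\quad\text{satisfies}\quad I(1)=0\quad\text{and}\quad I(\alpha)<0\ \text{ for }1<\alpha<2.
\end{equation}
For $\alpha=1$ a primitive is $\log\frac{|1-t|}{1+t}-\frac1t\log|1-t^2|$, which is continuous and vanishes at $0$ and $\infty$. For $\alpha>1$ subtract $\sqrt2^{\,1-\alpha}I(1)$ and note that $\log|1-t^2|$ has the sign of $t-\sqrt2$.

On $\R^2$ consider the Feller process (see \cite{CZ}) with jump kernel
$$\Big(1+M\frac{(x\cdot y)^{2k}}{(1+|x|^2)^k|y|^{2k}}\Big)\frac{dy}{|y|^{7/2}}.$$
The factor in parentheses is a finite sum of products of bounded functions of $x$ and of $y$. The symbol is comparable to $|\xi|^{3/2}$, so the Chung--Fuchs integral is finite. Let $V$ be smooth with $V(x)=\log|x|$ for $|x|\geq1$. Polar coordinates give
$$\lim_{|x|\to\infty}|x|^{3/2}LV(x)=\int_0^\pi(1+M\cos^{2k}\theta)J(\theta)\,d\theta,\qquad J(\theta):=\int_0^\infty\frac{\log((1+t^2)^2-4t^2\cos^2\theta)}{2t^{5/2}}\,dt.$$
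The function $J$ is continuous and $J(0)=J(\pi)=I(3/2)<0$. So the limit is negative if first $k$ and then $M$ is chosen large. Then $V(X_t)$, stopped on entering a large ball, is a supermartingale bounded from below, and it converges. It follows that $\Prob_x(|X_t|\to\infty)=0$ for all $x$.
\end{Rem}

We turn to the proof of Theorem \ref{main}. Let $\gamma_T^\omega(x)$ be a jointly measurable version of $r_T^\omega(0,x)$. By (A3) we may take $r_T^\omega(x,y)=\gamma_T^{\tau_x\omega}(y-x)$. Under $\Prob_0^\omega$ the environment seen from the particle, $\omega_t:=\tau_{X_t}\omega$, is a Markov process with normalized resolvent
$$\cR_TF(\omega)=\int\gamma_T^\omega(x)F^\omega(x)\,dx.$$
Note that $R_T^\omega F^\omega=(\cR_TF)^\omega$. Both $R_T$ and $\cR_T$ satisfy the resolvent identity
\begin{equation}\label{res-id}
R_T-R_TR_S=\frac ST(R_S-R_TR_S).
\end{equation}
The first step follows the scheme of \cite{PV,La}, with Theorem \ref{krylov} as the a priori estimate.

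\begin{Pro}\label{invariant}
\begin{enumerate}[\upshape i)]
\item $\bE\,\cR_TF\leq4\|F\|_{L^{p'}(\bP)}$ for all bounded $F\geq0$ and all $T>0$.
\item The process $(\omega_t)_{t\geq0}$ has an invariant probability measure $\bQ=\rho\bP$ with $0<\rho\in L^p(\bP)$.
\item For bounded $F$ we have $\cR_TF\to\int F\,d\bQ$ in $L^{p'}(\bP)$ as $T\to\infty$.
\item For each $T$ and almost every $\omega$ the measure $\rho^\omega(x)dx$ is invariant for $R_T^\omega$.
\item The process is either transient for almost every $\omega$ or Harris recurrent for almost every $\omega$.
\end{enumerate}
\end{Pro}
\begin{proof}
\begin{enumerate}[i)]
\item Let $\Lambda_l:=[-l,l]^d\cap\G$ and $F_k(\omega):=\int_{\Lambda_k}\gamma_T^\omega F^\omega dx$. On $\Lambda_l$ we have $F_k^\omega\leq R_T^\omega(F^\omega\One_{\Lambda_{l+k}})$. By Proposition \ref{resolvent} ii) and stationarity, $|\Lambda_l|\,\bE F_k^{p'}\leq4^{p'}|\Lambda_{l+k}|\,\bE F^{p'}$. Let $l\to\infty$ and then $k\to\infty$.
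\item By i) the measures $\bP\cR_T$ have densities which are bounded in $L^p(\bP)$. Let $\rho$ be a weak limit point as $T\to\infty$. Running the process for an additional time $t$ changes $\bP\cR_T$ by at most $2t/T$ in total variation. Hence $\bQ=\rho\bP$ is invariant. For $B:=\{\rho=0\}$ we have $\int\cR_1\One_B\,d\bQ=0$. Since $\gamma_1^\omega>0$ a.e., the set $B^c$ is invariant, up to null sets, under almost every and hence every shift. By ergodicity $\bP(B)=0$.
\item The operators $\cR_T$ are contractions of $L^2(\bQ)$. If $\cR_1F=F$ in this space, then
$$\iint\gamma_1^\omega(x)(F(\tau_x\omega)-F(\omega))^2\,dx\,\bQ(d\omega)=0,$$
so $F$ is constant. Thus the range of $1-\cR_1$ is dense in the functions with mean zero. On this range $\cR_T\to0$ by \eqref{res-id}. This gives convergence in $L^2(\bQ)$, hence in $\bP$-probability, and the claim follows by boundedness.
\item For bounded $F\geq0$ stationarity gives
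$$\bE\Big[F(\omega)\int\rho^\omega(x)r_T^\omega(x,0)\,dx\Big]=\bE\Big[\rho(\omega)\int\gamma_T^\omega(-x)F^\omega(-x)\,dx\Big]=\int\cR_TF\,d\bQ=\bE[F\rho].$$
Thus $\int\rho^\omega(x)r_T^\omega(x,y)\,dx=\rho^\omega(y)$ almost surely for $y=0$, and by shifting for almost all $(\omega,y)$.
\item The function $w(\omega):=\Prob_0^\omega(|X_t|\to\infty)$ satisfies $\cR_Tw=w$. By iii) it is almost surely equal to a constant $w_0$. For almost every $\omega$ we get $w^\omega(x)=R_1^\omega w^\omega(x)=w_0$ for \emph{all} $x$. L\'evy's zero-one law shows that $w_0\in\{0,1\}$. If $w_0=0$, apply Proposition \ref{resolvent} v).\qedhere
\end{enumerate}
\end{proof}

For the transience we need the power $1$ instead of $1/p'$ in \eqref{pointwise}. If $\rho$ were bounded above and below, the extrapolation argument of Coulhon \cite{Co} would provide it. We adapt this argument to paths which spend little time in places where $\rho$ is small.

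Write $\rho_t:=\rho^\omega(X_t)$ and fix $\eta\in(0,1)$. We call a time $t>0$ \emph{good} if
$$\rho_t\leq\frac1\eta\qquad\text{and}\qquad\frac1h\int_{t-h}^t\frac{ds}{\rho_s}\leq\frac1\eta\quad\text{for all }0<h\leq t.$$
A \emph{cell} is a set $(k+[0,1)^d)\cap\G$ with $k\in\Z^d$.

\begin{Lem}\label{good}
There is a constant $C_\eta$ such that for almost every $\omega$, all $x$, all cells $Q$ and all $T=2^k$, $k\geq0$,
$$\E_x^\omega\int_{2T}^{4T}\One_{\{X_t\in Q,\ t\text{ is good}\}}\,dt\leq C_\eta\,T\,\Theta(T).$$
\end{Lem}
\begin{proof}
Fix $\omega$ such that $m(dx):=\rho^\omega(x)dx$ is invariant for $R_{2^i}$ for all $i\in\Z$. Put $T_j:=2^{-j}T$, $\eta_j:=2^{-j}\eta/16$ and $E_j:=\{\rho^\omega\geq\eta_j\}$. For $J\geq1$ define
$$f_J:=R_{T_J}\One_{Q\cap\{\rho^\omega\leq1/\eta\}},\qquad f_j:=R_{T_j}(\One_{E_{j+1}}f_{j+1})\quad\text{for }0\leq j<J.$$
Then $M_j:=\sup f_j\leq1$, and $\int f_j\,dm\leq1/\eta$ by invariance. Hence
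$$\int_{E_{j+1}}f_{j+1}^{p'}\,dx\leq\frac{M_{j+1}^{p'-1}}{\eta\,\eta_{j+1}}.$$
By \eqref{pointwise} and $\Theta(T_j)\leq2^{Nj}\Theta(T)$ we get
$$M_j\leq\big(C\,2^{(N+1)j}\Theta(T)\big)^{1/p'}M_{j+1}^{1/p},$$
where $C$ depends only on $\eta$ and $p$. We iterate this inequality. Since $\sum_{j\geq0}p^{-j}/p'=1$ and $\sum_jjp^{-j}<\infty$, there is $C'=C'(\eta,p,N)$ such that
\begin{equation}\label{upper}
\limsup_{J\to\infty}M_0\leq C'\,\Theta(T).
\end{equation}

To bound $f_0$ from below, let $e_0,\dots,e_J$ be exponential variables with means $T_0,\dots,T_J$, independent of each other and of $X$. With $s_j:=e_j+\dots+e_J$ the Markov property gives
$$f_0(x)=\Prob_x\big(X_{s_0}\in Q,\ \rho_{s_0}\leq1/\eta,\ \rho_{s_0-s_j}\geq\eta_j\text{ for }1\leq j\leq J\big).$$
Given $e_1,\dots,e_J$ with $s_1<2T$, the variable $s_0$ has density at least $e^{-4}/T$ on $[2T,4T]$. Thus
\begin{equation}\label{lower}
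f_0(x)\geq\frac{e^{-4}}T\,\E_x\int_{2T}^{4T}\One_{\{X_t\in Q,\ t\text{ is good}\}}\,\Prob\big(s_1<2T,\ \rho_{t-s_j}\geq\eta_j\text{ for }1\leq j\leq J\ \big|\ X\big)\,dt.
\end{equation}
By Markov's inequality $\Prob(s_1\geq2T)\leq\frac12$. Further $\E e^{(s_j-e_j)/T_j}\leq\prod_{i\geq1}(1-2^{-i})^{-1}<4$, so the density of $s_j$ is at most $4T_j^{-1}e^{-s/T_j}$. An exponential density is a mixture of uniform densities on intervals $[0,h]$. For a good time $t$ we therefore have
$$\Prob(s_j\leq t,\ \rho_{t-s_j}<\eta_j\ |\ X)\leq4\eta_j\int_0^t\frac{e^{-s/T_j}}{T_j}\frac{ds}{\rho_{t-s}}\leq\frac{4\eta_j}\eta=2^{-j-2}.$$
So the conditional probability in \eqref{lower} is at least $\frac14$, for every $J$. Together with \eqref{upper} this proves the lemma.
\end{proof}

The times spent in a given cell might all be bad. We exclude this by counting over all cells, as in the Kesten--Spitzer--Whitman theorem on the range.

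\begin{proof}[Proof of Theorem \ref{main} i)]
Let $\Prob_\bQ:=\int\Prob_0^\omega\,\bQ(d\omega)$. Under this law $(\omega_t,X_{t+\cdot}-X_t)$ has the same distribution for all $t$. In particular $\E_\bQ\rho_t^{-1}=1$. By the one-sided Hardy--Littlewood maximal inequality, the expected measure of the set of times in $[0,n]$ which are not good is at most $n(\bQ(\rho>1/\eta)+\eta)$. Fix $\eta$ such that this is at most $n/2$.

Let $\ell_Q$ be the time spent in the cell $Q$ during $[0,n]$, and let $\ell_Q'\leq\ell_Q$ be the contribution of the good times. If $t$ is good and $s<t$, then $t-s$ is good for the path $X_{s+\cdot}$. Let $Q(x)$ be the cell containing $x$. The Markov property and Lemmas \ref{good} and \ref{lem-theta} yield
$$\E_\bQ\sum_Q(\ell_Q')^2\leq2\,\E_\bQ\int_0^n\int_s^\infty\One_{\{X_t\in Q(X_s),\ t\text{ is good}\}}\,dt\,ds\leq2n\Big(2+C_\eta\sum_{k\geq0}2^k\Theta(2^k)\Big)=:Cn,$$
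with $C<\infty$. Put $a:=4C$. Since $\min\{\ell,a\}\geq\ell-\ell^2/a$, we obtain
\begin{equation}\label{range}
\E_\bQ\sum_Q\min\{\ell_Q,a\}\geq\frac n2-\frac{Cn}a=\frac n4.
\end{equation}
The sum on the left is the measure of the set of $t\leq n$ for which $\int_t^n\One_{Q(X_t)}(X_s)\,ds\leq a$.

There is a finite family $\mathcal U$ of sets of positive measure such that each set $Q(x)-x$ contains one of them. On $\Z^d$ take $\{0\}$, and on $\R^d$ take the $2^d$ open cubes of side $\frac12$ with a vertex at $0$. So the left hand side of \eqref{range} is at most
$$\sum_{U\in\mathcal U}\int_0^n\Prob_\bQ\Big(\int_0^{n-t}\One_U(X_s)\,ds\leq a\Big)\,dt.$$
If the process were almost surely Harris recurrent, this would be $o(n)$, contradicting \eqref{range}. By Proposition \ref{invariant} v) it is almost surely transient.
\end{proof}

For the recurrence we compare the process with the L\'evy process whose L\'evy measure is $\bar\kappa\nu$, where
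$$\bar a_n:=\int a_n\,d\bQ,\qquad\bar\kappa:=\sum_n\bar a_ng_n\in[1,K].$$
Let $\bar\psi$ be its exponent, $\bar p_t$ its transition density and $\bar\gamma_T:=T^{-1}\int_0^\infty e^{-t/T}\bar p_t\,dt$. Let $\phi_l$ be the uniform probability density on $\Lambda_l=[-l,l]^d\cap\G$. In the following local limit theorem it is important that $l$ stays fixed while $T\to\infty$.

\begin{Pro}\label{llt}
Let $s:=(1+p)/2$. Then
$$\lim_{l\to\infty}\ \limsup_{T\to\infty}\ \Theta(T)^{1-s}\,\bE\,\|(\gamma_T^\omega-\bar\gamma_T)*\phi_l\|_s^s=0.$$
\end{Pro}

We use the following theorem of Ba\~nuelos and Bogdan \cite[Thm.~1]{BB}. If $V$ is a symmetric L\'evy measure on $\R^d$, $g$ is even and bounded, and $1<s\leq2$, then the Fourier multiplier
$$\frac{\int(1-\cos\xi\cdot y)\,g(y)\,V(dy)}{\int(1-\cos\xi\cdot y)\,V(dy)}$$
has norm at most $\sup|g|/(s-1)$ on $L^s(\R^d)$. If $V$ is carried by $\Z^d$, the same bound on $L^s(\Z^d)$ follows by considering functions which are constant on unit cubes.

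\begin{proof}[Proof of Proposition \ref{llt}]
Let $F_n:=a_n-\bar a_n$ and $w_n:=(F_n^\omega\gamma_T^\omega)*\phi_l\in L^1\cap L^\infty$. We first show that
\begin{equation}\label{averaging}
\lim_{l\to\infty}\limsup_{T\to\infty}\bE\|w_n\|_1=0\qquad\text{for every }n.
\end{equation}
Fix $S>0$. By \eqref{res-id} and $|F_n|\leq2$, the function $w_n$ differs in $L^1$ by at most $4S/T$ from
$$x\mapsto\iint\gamma_T^\omega(y)\,r_S^\omega(y,y+z)\,F_n^\omega(y+z)\,\phi_l(x-y-z)\,dz\,dy.$$
Replacing $\phi_l(x-y-z)$ by $\phi_l(x-y)$ causes an $L^1$ error of at most
$$2\sup_\omega\int\gamma_S^\omega(z)\,\|\phi_l(\cdot-z)-\phi_l\|_1\,dz.$$
This does not depend on $T$, and it tends to $0$ as $l\to\infty$ by Proposition \ref{resolvent} iii). The remaining function has $L^1$ norm at most $\cR_T|\cR_SF_n|(\omega)$. By Proposition \ref{invariant} i) and iii), its expectation is at most $4\|\cR_SF_n\|_{L^{p'}(\bP)}$, which tends to $0$ as $S\to\infty$. This proves \eqref{averaging}.

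By Proposition \ref{resolvent} i), $\|w_n\|_p^p\leq32\,\Theta(T)^{p-1}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{interpolation}
\bE\|w_n\|_s^s\leq6\,\Theta(T)^{s-1}(\bE\|w_n\|_1)^{1/2}.
\end{equation}
Let $\psi_n(\xi):=\int(1-\cos\xi\cdot y)g_n(y)\,\nu(dy)$. Equation \eqref{adjoint} for $f(x)=e^{i\xi\cdot x}$ reads
$$(1+T\bar\psi)\,\widehat{\gamma_T^\omega}=1-T\sum_n\psi_n\,\widehat{F_n^\omega\gamma_T^\omega}.$$
The Fourier transform of $\bar\gamma_T$ is $(1+T\bar\psi)^{-1}$. Hence that of $(\gamma_T^\omega-\bar\gamma_T)*\phi_l$ is
$$-\sum_n\frac{\psi_n}{\bar\psi}\Big(1-\frac1{1+T\bar\psi}\Big)\widehat{w_n}.$$
The factor in parentheses is a multiplier of norm at most $2$. To $\psi_n/\bar\psi$ we apply the theorem quoted above with $V=\bar\kappa\nu$ and $g=g_n/\bar\kappa$. This yields
$$\|(\gamma_T^\omega-\bar\gamma_T)*\phi_l\|_s\leq\frac2{s-1}\sum_nK_n\|w_n\|_s.$$
Since $\|w_n\|_1\leq2$ and $\sum K_n<\infty$, the claim follows from Minkowski's inequality, \eqref{averaging} and \eqref{interpolation}.
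\end{proof}

Proposition \ref{llt} says nothing about the return to a prescribed point. But at the times $T\in\cT$ it provides many points which the process can reach from the origin and from which it can come back.

\begin{proof}[Proof of Theorem \ref{main} ii)]
We write $\Theta=\Theta(T)$, $\phi=\phi_l$ and $\bar h:=\bar\gamma_T*\phi$.

\emph{Step 1.} There is $c=c(K,N)>0$ such that, for every $l$ and all sufficiently large $T\in\cT$, some deterministic symmetric set $W$ satisfies
\begin{equation}\label{W}
|W|\leq4/\Theta,\qquad\bar h\geq2c\,\Theta\ \text{ on }W,\qquad\int_W\bar h\,dx\geq2c.
\end{equation}
To see this, consider the even probability density
$$v:=\frac{4K}T\int_{T/4K}^{T/2K}\bar p_t*\phi\,dt\ \leq\ 4eK\,\bar h.$$
From $\bar\psi\geq\psi$ we get $v\leq p_{T/4K}(0)\leq(4K)^N\Theta$. From $\bar\psi\leq K\psi$ and Plancherel's theorem we get
$$\int v^2dx\geq(2\pi)^{-d}\int|\hat\phi|^2e^{-T\psi}\,d\xi\geq\frac12p_T(0)=\frac\Theta2$$
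for large $T\in\cT$. The second inequality holds because $\psi$ is bounded away from zero outside each neighborhood of the origin, so that the normalized measures $e^{-T\psi}d\xi$ concentrate at $0$. For $W:=\{v\geq\Theta/4\}$ we have $|W|\leq4/\Theta$ and
$$\frac\Theta2\leq\int v^2dx\leq\frac\Theta4+(4K)^{2N}\Theta^2|W|.$$
This bounds $\Theta|W|$ from below and proves \eqref{W}.

\emph{Step 2.} Fix $\eta>0$ with $4\eta+8(5\eta/c)^{1/p'}\leq c$. By Proposition \ref{llt}, H\"older's inequality and $|W|\leq4/\Theta$, we can fix $l$ such that
\begin{equation}\label{close}
\bE\int_W|\gamma_T^\omega*\phi-\bar h|\,dx\leq4\eta\qquad\text{for all large }T\in\cT.
\end{equation}

Suppose that the process is almost surely transient. Then for large $t_0$ the set
$$\Gamma:=\big\{\omega\ \big|\ \Prob_0^\omega(X_t\notin\Lambda_{2l}\text{ for all }t\geq t_0)\geq\tfrac12\big\}$$
satisfies $4\bP(\Gamma^c)^{1/p'}\leq\eta$. Let $B:=\{x\in\Lambda_l\ |\ \tau_x\omega\in\Gamma\}$ and $f:=\phi\One_B$. Started in $B$, the process spends more time than $t_0$ in $B$ with probability at most $\frac12$. The occupation time $\ell:=\int_0^n\One_B(X_t)\,dt$ satisfies
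$$\ell\leq t_0+\int_0^n\One_B(X_t)\,\One_{\{\int_t^\infty\One_B(X_u)du>t_0\}}\,dt.$$
By the Markov property $\E_x^\omega\ell\leq t_0+\frac12\E_x^\omega\ell$, so $\E_x^\omega\ell\leq2t_0$ for all $x$, $\omega$ and $n$. Now $R_T^2f(x)=\int_0^\infty tT^{-2}e^{-t/T}\E_x^\omega f(X_t)\,dt$ and $\int_0^\infty tT^{-2}e^{-t/T}dT=1$. Therefore
\begin{equation}\label{finite}
\int_0^\infty\bE\Big[\int\phi\,R_T^2f\,dx\Big]\,dT\leq2t_0\sup\phi<\infty.
\end{equation}

\emph{Step 3.} Let $T\in\cT$ be large. We have $\int\phi\,R_T^2f\,dx=\int\tilde\gamma h\,dx$, where
$$\tilde\gamma(x):=\int\phi(y)r_T^\omega(y,x)\,dy,\qquad h(x):=R_T^\omega f(x)=\big((\One_\Gamma^{\tau_x\omega}\gamma_T^{\tau_x\omega})*\phi\big)(-x).$$
For fixed $x$, stationarity shows that $h(x)$ has the law of $((\One_\Gamma^\omega\gamma_T^\omega)*\phi)(-x)$. By Proposition \ref{invariant} i),
$$\bE\|(\One_{\Gamma^c}^\omega\gamma_T^\omega)*\phi\|_1=\bE\,\cR_T\One_{\Gamma^c}\leq\eta.$$
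As $W$ and $\bar h$ are symmetric, \eqref{close} gives $\bE\int_W|h-\bar h|\,dx\leq5\eta$. By \eqref{W} the random set $W':=\{x\in W\ |\ h(x)<c\Theta\}$ thus satisfies $\bE|W'|\leq5\eta/(c\Theta)$. The estimate \eqref{pointwise} holds in every environment, so
$$\bE\int_{W'}\tilde\gamma\,dx\leq8\,\bE(\Theta|W'|)^{1/p'}\leq8(5\eta/c)^{1/p'}.$$
Again by stationarity $\bE\tilde\gamma(x)=\bE(\gamma_T^\omega*\phi)(x)$. Hence $\bE\int_W\tilde\gamma\,dx\geq2c-4\eta$ by \eqref{W} and \eqref{close}. Altogether
$$\bE\int\phi\,R_T^2f\,dx\geq c\,\Theta\ \bE\int_{W\setminus W'}\tilde\gamma\,dx\geq c^2\,\Theta(T)\qquad\text{for all large }T\in\cT.$$
By Lemma \ref{lem-theta} this contradicts \eqref{finite}. So the process is almost surely Harris recurrent by Proposition \ref{invariant} v).
\end{proof}

\section{Stable-like and Cauchy-like Processes}\label{sec-stable}

Now let $\G=\R$ and drop (A2). We consider conservative Feller processes whose generator is given on $C_c^\infty$ by
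\begin{equation}\label{density}
Lf(x)=\frac12\int\Delta_yf(x)\,n(x,y)\,dy,\qquad n(x,y)=n(x,-y)>0,\qquad\sup_x\int(1\wedge y^2)\,n(x,y)\,dy<\infty.
\end{equation}

We recall some general theory, see \cite[Thms.~2.3, 4.1, 4.2, 7.1]{Tw} and also \cite[Sec.~4]{Bo}. Such a process can jump into every set of positive Lebesgue measure. So it is irreducible for the measure $\varphi=\int R_1(z,\cdot)e^{-|z|}dz$, which charges all open sets. Being a Feller process, it is then a $T$-model. This has two consequences. First, for every function $f>0$ a suitable time average of $\E_xf(X_t)$ is bounded away from zero on compact sets. Second, exactly one of the following cases occurs.
\begin{itemize}
\item Some $f>0$ has a bounded potential. Then compact sets have bounded potentials. By the uniform bound in \eqref{density} the process stays near its starting point for a short time, with high probability and uniformly in this point. Hence it is transient in the sense of Definition \ref{def-rec}.
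\item From every starting point the process almost surely spends infinite time in every set charged by $\varphi$. In particular it is recurrent. By \cite{AKR} it has a $\sigma$-finite invariant measure $m$, unique up to a factor, whose ratios are the limits of the ratios of occupation times. This measure charges all open sets. Choosing $f$ to be $m$-integrable shows that $m$ is finite on compact sets.
\end{itemize}

The next lemma is a form of the known principle that the symmetrization of a recurrent process is recurrent, see for instance \cite{GL}.

\begin{Lem}\label{growth}
Let the process be recurrent with invariant measure $m$. Suppose that $n(x,y)\geq c|y|^{-1-a}$ for all $x$ in a set $B$ and all $|y|\geq1$, where $a,c>0$. Then
$$\liminf_{r\to\infty}r^{-b}\,m(B\cap[-r,r])=0\qquad\text{for every }b>a.$$
\end{Lem}
\begin{proof}
Fix a nonzero $\chi\in C_c(\R)$ with $\chi\geq0$. For $\lambda>0$ let
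$$h(x):=(\lambda+\chi-L)^{-1}\chi(x)=\E_x\int_0^\infty e^{-\lambda t-\int_0^t\chi(X_s)ds}\chi(X_t)\,dt.$$
This function is continuous, vanishes at infinity and is $m$-integrable. It satisfies $0\leq h\leq1$ and $-Lh\leq\chi(1-h)$. By recurrence $h\uparrow1$ as $\lambda\downarrow0$. The invariance of $m$ gives
$$\frac1{2t}\int\E_x(h(X_t)-h(x))^2\,m(dx)=\frac1t\int h(x)(h(x)-\E_xh(X_t))\,m(dx)\leq\int\chi(1-h)\,dm.$$
Approximate $(h(\cdot)-h(x))^2$ from below by test functions vanishing near $x$, and let $t\to0$. By Fatou's lemma the function $D(x):=\int(h(x+y)-h(x))^2n(x,y)\,dy$ satisfies
$$\int D\,dm\leq2\int\chi(1-h)\,dm\longrightarrow0\qquad\text{as }\lambda\to0.$$

Let $h_k$ be the Lebesgue average of $h$ over $[2^{k+1},2^{k+2}]$, $k\geq0$. For $x\in B\cap[-2^k,2^k]$, the lower bound on $n$ shows that both $(h_k-h(x))^2$ and $(h_{k+1}-h(x))^2$ are at most $C2^{ka}D(x)$. Hence
$$(h_k-h_{k+1})^2\,m(B\cap[-2^k,2^k])\leq4C\,2^{ka}\int D\,dm.$$
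If the assertion fails, then $m(B\cap[-2^k,2^k])\geq c'2^{kb}$ for some $c'>0$ and all $k\geq k_0$. Since $h_k\to0$ as $k\to\infty$, summation gives $h_{k_0}\leq C'(\int D\,dm)^{1/2}$ with $C'$ independent of $\lambda$. This contradicts $h_{k_0}\to1$ as $\lambda\to0$.
\end{proof}

For a Lipschitz function $\alpha(\cdot)$ with values in a compact subset of $(0,2)$, the martingale problem for the symbol $|\xi|^{\alpha(x)}$ is well posed and its solution is a Feller process \cite{Ba,BSW}. This stable-like process has the form \eqref{density} with $n(x,y)=c(x)|y|^{-1-\alpha(x)}$, where $c(x)$ lies between two positive constants. Its jump kernels at different points are not comparable. Nevertheless \eqref{CF} remains true.

\begin{Thm}\label{stable-like}
Let $\alpha$ be a function on $\Omega$ with values in a compact subset of $(0,2)$ such that every $\alpha^\omega$ is Lipschitz continuous. The stable-like process with symbol $|\xi|^{\alpha^\omega(x)}$ is
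\begin{enumerate}[\upshape i)]
\item almost surely transient if $\bP(\alpha<1)>0$,
\item almost surely recurrent if $\bP(\alpha<1)=0$.
\end{enumerate}
Equivalently, it is almost surely recurrent if and only if $\int_{-1}^1(\bE|\xi|^\alpha)^{-1}d\xi=\infty$.
\end{Thm}
\begin{proof}
\begin{enumerate}[i)]
\item Recurrence is a shift invariant event. Suppose that it has probability one. Choose $a<b<1$ with $\bP(\alpha<a)>0$, and let $m'$ be the restriction of the invariant measure to the open set $B:=\{\alpha^\omega<a\}$. Put
$$Z_r(\omega):=\frac{m'([-1,1])}{m'([-r,r])},$$
where $0/0:=0$. This ratio is measurable, being determined by the occupation times. By the uniqueness of the invariant measure, $Z_r(\tau_x\omega)=m'([x-1,x+1])/m'([x-r,x+r])$. For $r\geq4$ and $|x|\leq r/4$ the denominator is at least $m'([-r/2,r/2])$, while
$$\int_{-r/4}^{r/4}m'([x-1,x+1])\,dx\leq2\,m'([-r/2,r/2]).$$
By stationarity $\bE Z_r\leq4/r$. Thus $\sum_k2^{kb}Z_{2^k}<\infty$ almost surely. On the event $\{\alpha<a\}$ we have $m'([-1,1])>0$ and therefore $r^{-b}m'([-r,r])\to\infty$. This contradicts Lemma \ref{growth}.
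\item Almost surely $\alpha^\omega\geq1$ everywhere. As in \cite{Sa13} we use a logarithmic Lyapunov function, modified here so that the index $1$ is covered. Let $V$ be smooth with $V(x)=\log|x|$ for $|x|\geq1$ and $\int_{-1}^1(V(z)-\log|z|)\,dz<0$. For $|x|>2$ and $\beta:=\alpha^\omega(x)$ we have
$$\frac{LV(x)}{c(x)}=|x|^{-\beta}I(\beta)+\int_{-1}^1\frac{V(z)-\log|z|}{|x-z|^{1+\beta}}\,dz.$$
The first term is nonpositive by \eqref{I}, and the second is negative for all large $|x|$. As in Remark \ref{rem-sharp}, the process is not transient. So it is recurrent.\qedhere
\end{enumerate}
\end{proof}

In particular a stable-like process with a periodic Lipschitz index is recurrent if and only if $\min\alpha\geq1$, with no condition on the set where the minimum is attained.

Finally we show that \eqref{CF} does not hold for all stationary symbols.

\begin{Thm}\label{counter}
Let $\nu(dy)=y^{-2}dy$ be the L\'evy measure of a Cauchy process. There are an ergodic environment and a bounded function $\kappa\geq1$, even in $y$, such that \eqref{generator} generates a Feller process which satisfies {\upshape(A3)} and is almost surely transient.
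\end{Thm}
\begin{proof}
Fix a nonzero $f\in C_c^\infty((0,1))$ with $f\geq0$, and let $A$ be the Cauchy generator. Outside the support of $f$ we have $Af>0$. So there is a smooth $1$-periodic function $\beta\geq0$ such that $g:=(1+\beta)Af$ satisfies $\int_0^1g\,dx>0$.

For a large integer $M$ let
$$\Omega:=\big\{(\omega_k)_{k\geq0}\ \big|\ \omega_k\in\R/\Z,\ M\omega_{k+1}=\omega_k\big\},\qquad(\tau_x\omega)_k:=\omega_k+M^{-k}x.$$
The shifts are translations by a dense subgroup of this compact group, so they are ergodic for the Haar measure $\bP$. Define
$$\kappa(\omega,y):=1+\sum_{k\geq1}\beta(\omega_k)\One_{\{M^{k-1/2}<|y|\leq M^{k+1/2}\}}.$$
Then $L^\omega$ is a bounded perturbation of $A$. It generates a Feller process which satisfies \eqref{density} and (A3). Suppose that this process is almost surely recurrent, with invariant measure $m$.

A \emph{$k$-interval} is an interval $[x_0,x_0+M^k)$ with $\omega_k+M^{-k}x_0=0$ in $\R/\Z$. For $k\geq1$ a $k$-interval $U$ is the union of $M$ consecutive $(k-1)$-intervals $U_1,\dots,U_M$. Let $f_U(x):=f(M^{-k}(x-x_0))$. By scaling,
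$$M^kL^\omega f_U(x)=g(M^{-k}(x-x_0))+O(M^{-1/2})\qquad\text{for }x\in U.$$
The error comes from the jumps with $|y|\notin(M^{k-1/2},M^{k+1/2}]$, and its constant depends only on $f$ and $\beta$. Since $f_U\geq0$ vanishes outside $U$, the invariance of $m$ gives $\int_U(\E_xf_U(X_t)-f_U(x))\,m(dx)\leq0$. Thus $\int_UL^\omega f_U\,dm\leq0$. With $\pi_i:=m(U_i)/m(U)$ we obtain
$$\sum_{i=1}^M\pi_i\,g(i/M)\leq CM^{-1/2}.$$
On the other hand $\frac1M\sum_ig(i/M)\to\int_0^1g\,dx>0$. So we can fix $M$ such that $(\pi_i)$ stays at a positive distance from the uniform distribution, uniformly in $\omega$, $k$ and $U$. By the equality case of the Cauchy--Schwarz inequality and compactness, there is $\vartheta<1$ with
$$\sum_{i=1}^M\sqrt{\pi_i/M}\leq\vartheta.$$

Iterating, we find for every $k$-interval $U$ that
$$\frac1{M^k}\sum_{U'}\Big(\frac{M^km(U')}{m(U)}\Big)^{1/2}\leq\vartheta^k,$$
where $U'$ runs through the $0$-intervals in $U$. Let $U^{(k)}$ be the $k$-interval containing $0$, and put $Y_k(\omega):=(M^km(U^{(0)})/m(U^{(k)}))^{1/2}$. The last display says that $x\mapsto Y_k(\tau_x\omega)$ has mean at most $\vartheta^k$ on every $k$-interval. Hence $\bE Y_k\leq\vartheta^k$. By the Borel--Cantelli lemma, almost surely $Y_k\leq\vartheta^{k/2}$ for large $k$, and so
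$$m([-M^k,M^k])\geq m(U^{(0)})\,(M/\vartheta)^k.$$
This contradicts Lemma \ref{growth} with $B=\R$ and $a=1$. By ergodicity and the dichotomy above, the process is almost surely transient.
\end{proof}

\end{document}
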